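\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Xo}{\mathbb{X}^{\circ}}
\newcommand{\Ed}{\mathsf{E}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\Attr}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\ee}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of the classification of attractors\\
for degenerate diffusions on a square}
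\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakhtin, Raqu\'epas and Young classified the long-term behavior of diffusions on a
square whose edges and vertices are invariant and hyperbolic. Such a diffusion selects
an attracting vertex or edge at random, or cycles along the boundary with empirical
measures accumulating on a quadrilateral, or equidistributes in the interior. We give
a short proof of the full theorem under the same assumptions. It rests on two
identities satisfied by every limit point of the empirical measures, which express the
fact that a trajectory cannot be close to two opposite edges at once. In the cycling
case, these identities are the equations of the quadrilateral. No analysis of passages
near saddles and no return-time estimates are needed.

\medskip
\noindent\textit{MSC 2020}\quad 37A25, 37H30, 60J60

\noindent\textit{Keywords}\quad degenerate diffusion, empirical measure, invasion
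rate, heteroclinic cycle, nonergodic attractor
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about diffusions on the square $\X=[0,1]^2$ that are irreducible in the
interior and leave each edge and each vertex invariant. Such processes model, for
example, the composition of a population in a random environment, where approaching an
edge means that one type is dying out. A trajectory started in the interior never
reaches the boundary, but its statistics may well be described by invariant measures
that live there.

Under generic hyperbolicity conditions, Bakhtin, Raqu\'epas and Young~\cite{BRY} showed
that there are exactly three possibilities. If some vertices or edges are attracting,
the trajectory converges to a randomly chosen one of them. If the vertices form a
stable cycle of saddles, it approaches the whole boundary, and its empirical measures
have a quadrilateral of limit points. Otherwise, the empirical measures converge to an
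invariant measure in the interior.

The proof in~\cite{BRY} follows the trajectory through neighborhoods of the vertices
and edges. It uses exit-time estimates for each of these, a Poisson equation on an open
edge, and a new Foster--Lyapunov criterion that allows local Lyapunov functions to be
glued together. We work instead with the limit points of the empirical measures. Let
$d_k$ be the distance to the $k$-th edge and let $\cL$ be the generator. If the
empirical measures converge to $\mu$ along a sequence of times $t_n$, then It\^o's
formula shows that $t_n^{-1}\ln d_k(X(t_n))$ converges to
$r_k(\mu)=\int\cL\ln d_k\dd\mu$. Since $d_0+d_2=d_1+d_3=1$, it follows that
\begin{equation}\label{eq:key}
   \max\{r_0(\mu),r_2(\mu)\}=\max\{r_1(\mu),r_3(\mu)\}=0.
\end{equation}

Most of the theorem can be read off from~\eqref{eq:key}. A walk around the square shows
that an invariant solution of~\eqref{eq:key} can charge the boundary only if it charges
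an attracting vertex or edge, or if there is a stable cycle. For a stable cycle, the
invariant solutions form exactly the quadrilateral, and~\eqref{eq:key} also forces the
empirical measures to move around it in one direction. The remaining ingredient is that
attractors do attract. We prove this for vertices, edges and cycles at once, using the
Hahn--Banach theorem and the exponential martingale inequality.

The rates $r_k$ are familiar from stochastic persistence theory, and the use of
inequalities like~\eqref{eq:key} for time averages comes from evolutionary game theory.
Section~\ref{sec:discussion} says which ideas are borrowed and from where. No result
of~\cite{BRY}, and no general persistence or extinction theorem, is used in the proof.

\section{Main results}\label{sec:results}

The assumptions and results of this section are those of~\cite[Section~2.2]{BRY}.

\subsection{Setting}

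Let $X^x$ be the solution, started at $x$, of the Stratonovich equation
\[
   \mathrm{d}X(t)=b(X(t))\dd t+\sigma_1(X(t))\circ\mathrm{d}W_1(t)
   +\sigma_2(X(t))\circ\mathrm{d}W_2(t),
\]
where $W_1,W_2$ are independent Brownian motions and
$\sigma_m=(\sigma_{m1},\sigma_{m2})$. The vertices of $\X$ are $\Or^0=(0,0)$,
$\Or^1=(1,0)$, $\Or^2=(1,1)$ and $\Or^3=(0,1)$, and $\Ed^k$ is the open edge from
$\Or^k$ to $\Or^{k+1}$. These indices are always taken modulo~$4$. A \emph{face} is a
vertex, an open edge, or the interior $\Xo$.

\begin{assumption}[\textbf{Smoothness and tangency}]\label{a:smooth}
The fields $b,\sigma_1,\sigma_2$ are $C^\infty$ in a neighborhood of $\X$ and are
tangent to every edge. In particular, they vanish at the vertices, and each face is
invariant.
\end{assumption}

\begin{assumption}[\textbf{Irreducibility}]\label{a:irr}
If $F$ is an edge or $\Xo$, if $x\in F$, and if $U\subset F$ is nonempty and open
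in $F$, then $\pp\{X^x(t)\in U\}>0$ for some $t>0$.
\end{assumption}

\begin{assumption}[\textbf{H\"ormander condition at one point}]\label{a:hor}
At some $x_*\in\Xo$, the plane is spanned by $\sigma_1$, $\sigma_2$ and the iterated
Lie brackets of $b,\sigma_1,\sigma_2$.
\end{assumption}

\begin{assumption}[\textbf{Hyperbolic vertices}]\label{a:vert}
The matrices $Db(\Or^k)$, which are diagonal, have nonzero eigenvalues.
\end{assumption}

A vertex is \emph{attracting} if both eigenvalues are negative. It is a \emph{saddle}
if they have opposite signs, and we then write them as $\lambda_-^k<0<\lambda_+^k$. A
saddle $\Or^k$ is \emph{positively oriented} if its unstable direction is along
$\Ed^k$, and \emph{negatively oriented} otherwise. Four saddles of the same orientation
form a \emph{stochastic cycle}. The cycle is \emph{stable} if $\Pi>1$, where
\[
   \Pi=\rho^0\rho^1\rho^2\rho^3,\qquad \rho^k=|\lambda_-^k|/\lambda_+^k .
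\]

Each edge $\Ed^k$ carries at most one invariant probability measure $\pi_{\Ed^k}$
(Lemma~\ref{lem:edge}). When it exists, the \emph{transversal Lyapunov exponent}
$\bar\Lambda^k$ is defined by
\begin{equation}\label{eq:Lambda}
   \bar\Lambda^0=\int\Big(\partial_2b_2
   +\frac12\sum_{m=1}^2\sigma_{m1}\,\partial_1\partial_2\sigma_{m2}\Big)\dd\pi_{\Ed^0}
\end{equation}
for $k=0$, and by rotating the square for the other edges. The edge is
\emph{attracting} if $\pi_{\Ed^k}$ exists and $\bar\Lambda^k<0$.

\begin{assumption}[\textbf{Hyperbolic edges}]\label{a:edge}
Whenever $\bar\Lambda^k$ is defined, it is nonzero.
\end{assumption}

\begin{assumption}[\textbf{Hyperbolic cycle}]\label{a:cycle}
If there is a stochastic cycle, then $\Pi\ne1$.
\end{assumption}

Let $\Attr$ be the collection of attracting vertices and edges. For a vertex we put
$\pi_{\Or^k}=\delta_k$, the Dirac mass at $\Or^k$. The empirical measures are
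\[
   \mu^x_t=\frac1t\int_0^t\delta_{X^x(s)}\dd s,
\]
and convergence of measures is weak convergence. The notation $X^x(t)\to S$ means that
the set of limit points of $X^x(t)$ as $t\to\infty$ is exactly $S$.

\subsection{The three scenarios}

\begin{theorem}[Attracting vertices and edges]\label{thm:attr}
Let Assumptions~\ref{a:smooth}, \ref{a:irr}, \ref{a:vert} and~\ref{a:edge} hold, let
$\Attr\neq\emptyset$, and let $x\in\Xo$. Then the events $\{X^x(t)\to\overline A\}$,
$A\in\Attr$, have positive probabilities that add up to~$1$. Almost surely on
$\{X^x(t)\to\overline A\}$, we have $\mu_t^x\to\pi_A$.
\end{theorem}

\begin{theorem}[Stable stochastic cycle]\label{thm:cycle}
Let Assumptions~\ref{a:smooth}, \ref{a:irr} and~\ref{a:vert} hold, and suppose that
there is a stable stochastic cycle. Then there is $c\in(0,1)$ such that, for every
$x\in\Xo$, the following statements hold almost surely, for all neighborhoods $U^k$ of
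the vertices $\Or^k$.
\begin{enumerate}
\item $X^x(t)\to\partial\X$.
\item $\mu_t^x(U^0\cup U^1\cup U^2\cup U^3)\to1$.
\item For each $k$, there are times $T_n^k\to\infty$ such that $X^x(t)\in U^k$ for all
$n$ and all $t\in[cT_n^k,T_n^k]$.
\end{enumerate}
\end{theorem}

Let $\Delta$ be the simplex of probability measures on the four vertices.

\begin{proposition}\label{prop:quadri}
In the setting of Theorem~\ref{thm:cycle}, there is a closed curve $\Gamma$ in the
relative interior of $\Delta$, made of four distinct nondegenerate segments, such that
for every $x\in\Xo$ the set of limit points of $\mu_t^x$ is almost surely $\Gamma$. In
particular, $\mu_t^x$ almost surely does not converge.
\end{proposition}

The corners of $\Gamma$ are given in~\eqref{eq:corners}. The main theorem says that
there is only one further scenario.

\begin{theorem}[Complete classification]\label{thm:main}
Under Assumptions~\ref{a:smooth}--\ref{a:cycle}, exactly one of the following holds.
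\begin{enumerate}[I.]
\item $\Attr\ne\emptyset$, and the conclusions of Theorem~\ref{thm:attr} hold.
\item There is a stable stochastic cycle, and the conclusions of
Theorem~\ref{thm:cycle} and Proposition~\ref{prop:quadri} hold.
\item There is an absolutely continuous ergodic invariant probability measure
$\pi_\circ$ concentrated on $\Xo$ such that, for every $x\in\Xo$, almost surely
$X^x(t)\to\X$ and $\mu_t^x\to\pi_\circ$.
\end{enumerate}
\end{theorem}

\section{Limit points of empirical measures}\label{sec:limit}

From now on, Assumptions~\ref{a:smooth}, \ref{a:irr} and~\ref{a:vert} are in force. We
drop the superscript $x$ when the starting point is fixed.

\subsection{Preliminaries}

After multiplication by a cutoff equal to $1$ near $\X$, the vector fields are smooth
and compactly supported on $\R^2$. Viewing them as first-order operators, we write the
generator as $\cL=b+\frac12(\sigma_1^2+\sigma_2^2)$ and the semigroup as $P^t$. We use
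the standard criterion that a probability measure $\mu$ on $\X$ is invariant if and
only if
\begin{equation}\label{eq:inv}
   \int\cL g\dd\mu=0\quad\text{for all }g\in C^\infty(\R^2).
\end{equation}
See~\cite[Theorem~4.9.17]{EK}. For smooth coefficients, this is immediate from
Kolmogorov's equations $\partial_tP^tg=P^t\cL g=\cL P^tg$.

The distances to the four edges are
\[
   d_0=x_2,\qquad d_1=1-x_1,\qquad d_2=1-x_2,\qquad d_3=x_1 .
\]
For $v\in\{b,\sigma_1,\sigma_2\}$, the function $vd_k$ vanishes on $\overline{\Ed^k}$,
so $v\ln d_k=(vd_k)/d_k$ extends smoothly to $\X$. Hence so does
\[
   H_k=\cL\ln d_k,\qquad\text{and we set}\qquad r_k(\mu)=\int H_k\dd\mu .
\]
If $d_k(x)>0$, then It\^o's formula gives
\begin{equation}\label{eq:ito}
   \ln d_k(X(t))=\ln d_k(x)+t\,r_k(\mu_t)+M_k(t),
\end{equation}
where $M_k$ is a stochastic integral with a bounded integrand. Any such integral is
almost surely $o(t)$.

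On $\overline{\Ed^0}$ we have $b_2/x_2=\partial_2b_2$ and
$\sigma_{m2}/x_2=\partial_2\sigma_{m2}$, so $H_0$ coincides there with the integrand
in~\eqref{eq:Lambda}. Therefore $\bar\Lambda^k=r_k(\pi_{\Ed^k})$, and the eigenvalues
of $Db(\Or^k)$ are $H_{k-1}(\Or^k)$, in the direction of $\Ed^k$, and $H_k(\Or^k)$, in
the direction of $\Ed^{k-1}$.

The next two lemmas record standard uniqueness facts. Their proofs are in
Appendix~\ref{app}.

\begin{lemma}\label{lem:edge}
At most one invariant probability measure is concentrated on $\Ed^k$. If there is one,
then its support is $\overline{\Ed^k}$, and both endpoints repel along the edge:
$H_{k-1}(\Or^k)>0$ and $H_{k+1}(\Or^{k+1})>0$.
\end{lemma}

In particular, if there is a stochastic cycle, then no edge carries an invariant
measure, and $\Attr=\emptyset$.

\begin{lemma}\label{lem:interior}
Under Assumption~\ref{a:hor}, at most one invariant probability measure is concentrated
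on $\Xo$. If there is one, then it is absolutely continuous and its support is $\X$.
\end{lemma}

\subsection{The two identities and their solutions}

For $x\in\Xo$, let $L$ be the random set of limit points of $\mu_t$ as $t\to\infty$. It
is nonempty and compact. Every point in the support of a measure $\mu\in L$ is a limit
point of $X(t)$.

\begin{lemma}\label{lem:key}
Almost surely, every $\mu\in L$ is invariant and satisfies~\eqref{eq:key}.
\end{lemma}

\begin{proof}
By It\^o's formula, $\int\cL g\dd\mu_t\to0$ almost surely for each polynomial $g$ with
rational coefficients. These polynomials are $C^2$-dense on $\X$, so~\eqref{eq:inv}
holds for all $\mu\in L$. If $\mu_{t_n}\to\mu$ with $t_n\to\infty$,
then~\eqref{eq:ito} gives $r_k(\mu)=\lim_n t_n^{-1}\ln d_k(X(t_n))$. Now use
$\frac12\le\max\{d_k,d_{k+2}\}\le1$.
\end{proof}

\begin{lemma}\label{lem:rates}
For every invariant probability measure $\mu$,
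\begin{equation}\label{eq:three}
   r_k(\mu)=\mu(\Or^k)H_k(\Or^k)+\mu(\Ed^k)\bar\Lambda^k+\mu(\Or^{k+1})H_k(\Or^{k+1}),
\end{equation}
where the middle term is read as $0$ if $\mu(\Ed^k)=0$.
\end{lemma}

\begin{proof}
The restriction of $\mu$ to each face is invariant. So it suffices to show that
$r_k(\pi)=0$ when $\pi$ is an invariant probability measure with $\pi\{d_k>0\}=1$.
Start the process from $\pi$ and divide~\eqref{eq:ito} by $t$. Since the law of
$\ln d_k(X(t))$ does not depend on $t$, we get $r_k(\mu_t)\to0$ in probability. These
random variables are uniformly bounded and have mean $r_k(\pi)$.
\end{proof}

\begin{lemma}\label{lem:walk}
Let Assumption~\ref{a:edge} hold. Let $\mu$ be an invariant probability measure with
$\mu(\partial\X)>0$ and $r_k(\mu)\le0$ for all $k$. Then either $\mu(A)>0$ for some
$A\in\Attr$, or there is a stochastic cycle with $\Pi\ge1$.
\end{lemma}

\begin{proof}
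Suppose that $\mu$ charges no member of $\Attr$. Then the middle term
of~\eqref{eq:three} is nonnegative for every $k$. Some vertex or edge is charged, and
it is hyperbolic and not attracting, so it contributes a positive term to some
$r_k(\mu)$. As $r_k(\mu)\le0$, the first or the last term of $r_k(\mu)$ is negative.
After a reflection of the square, we may assume that it is the first.

Thus $\mu(\Or^k)>0$ and $H_k(\Or^k)<0$. Since $\Or^k$ is not attracting,
$H_{k-1}(\Or^k)>0$. This makes the last term of $r_{k-1}(\mu)$ positive, so its first
term is negative. Repeating this step around the square, we find that all four vertices
are charged, positively oriented saddles. Then~\eqref{eq:three} gives
$\mu(\Or^{k+1})\lambda_+^{k+1}\le\mu(\Or^k)|\lambda_-^k|$ for all $k$, and the product
of these four inequalities is $\Pi\ge1$.
\end{proof}

\section{Local behavior near attractors}\label{sec:local}

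In this section, $A$ is an attracting vertex, an attracting edge, or, if there is a
stable stochastic cycle, the set $\partial\X$. Our goal is the following statement.

\begin{proposition}\label{prop:attract}
Let $x\in\Xo$.
\begin{enumerate}[\rm(a)]
\item With positive probability, $\dist(X^x(t),A)\to0$.
\item Almost surely, if $X^x(t)$ has a limit point in $A$, then $\dist(X^x(t),A)\to0$.
\item No invariant probability measure charges $\Xo$.
\end{enumerate}
\end{proposition}

\subsection{Lyapunov functions and correctors}

\begin{lemma}\label{lem:V}
There is a function $V=\max_iV_i$ on $\Xo$, where the maximum is over one or two linear
combinations $V_i$ of $\ln d_0,\dots,\ln d_3$, such that:
\begin{enumerate}[\rm(i)]
\item $\int\cL V_i\dd\mu<0$ for each $i$ and each invariant probability measure $\mu$
on $\overline A$;
\item $V(x)\to-\infty$ as $x$ tends to any point of $A$;
\item $\dist(x,A)\to0$ as $V(x)\to-\infty$.
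\end{enumerate}
\end{lemma}

\begin{proof}
If $A=\Or^k$, take $V=\max\{\ln d_{k-1},\ln d_k\}$.

If $A=\Ed^k$, take $V=\ln d_k-C(\ln d_{k-1}+\ln d_{k+1})$ with $C>0$. Then~(ii) is
clear, and~(iii) follows from $V\ge\ln d_k$. The invariant probability measures on
$\overline A$ are the mixtures of $\pi_A$, $\delta_k$ and $\delta_{k+1}$.
By~\eqref{eq:three}, the integrals of $\cL V$ against these three measures are
\[
   \bar\Lambda^k,\qquad H_k(\Or^k)-CH_{k-1}(\Or^k),\qquad
   H_k(\Or^{k+1})-CH_{k+1}(\Or^{k+1}).
\]
By Lemma~\ref{lem:edge}, all three are negative if $C$ is large.

If $A=\partial\X$, reflect the square if necessary so that the cycle is positively
oriented. Take $V=\sum_k\beta_k\ln d_k$, where $\beta_k>0$ and
$\beta_{k-1}=\Pi^{-1/4}\rho^k\beta_k$ for all $k$. This is possible because the four
factors $\Pi^{-1/4}\rho^k$ have product $1$. Then~(ii) and~(iii) are clear. The
invariant probability measures on $\partial\X$ are the elements of $\Delta$, and
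\[
   \cL V(\Or^k)=\beta_{k-1}\lambda_+^k+\beta_k\lambda_-^k
   =\beta_k|\lambda_-^k|(\Pi^{-1/4}-1)<0.\qedhere
\]
\end{proof}

Adding a bounded function to $V_i$ turns~(i) into a pointwise inequality.

\begin{lemma}\label{lem:corrector}
Let $K\subset\X$ be compact, and let $h\in C(K)$ satisfy $\int h\dd\mu<0$ for every
invariant probability measure $\mu$ on $K$. Then $h+\cL g<0$ on $K$ for some
$g\in C^\infty(\R^2)$.
\end{lemma}

\begin{proof}
Otherwise, the affine subspace $\{h+\cL g\}$ of $C(K)$ misses the open convex cone of
strictly negative functions. By the Hahn--Banach theorem, there is a nonzero signed
measure $\mu$ on $K$ such that
\[
   \int f\dd\mu\le\int(h+\cL g)\dd\mu\quad\text{for all $f<0$ and all $g$}.
\]
Rescaling $f$ shows that $\mu\ge0$, so we may assume $\mu(K)=1$. Rescaling $g$ shows
that~\eqref{eq:inv} holds, so $\mu$ is invariant. Taking $g=0$ and $f\to0$ gives
$\int h\dd\mu\ge0$, a contradiction.
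\end{proof}

\subsection{Proof of Proposition~\ref{prop:attract}}

Let $q(x)=\pp\{\dist(X^x(t),A)\to0\}$. We first show that
\begin{equation}\label{eq:q}
   q(x)\to1\quad\text{as }V(x)\to-\infty .
\end{equation}
By the two lemmas and continuity, there are smooth functions $g_i$ and constants
$a,\varepsilon>0$ such that $\cL(V_i+g_i)\le-2a$ on
$N=\{y\in\X:\dist(y,A)\le\varepsilon\}$. Let $Z_i$ be the martingale part of
$(V_i+g_i)(X(t))$. We have $\langle Z_i\rangle_t\le\kappa t$ with $\kappa>0$
independent of $x$. Put $\theta=2a/\kappa$. By the maximal inequality for the positive
supermartingales $\exp(\theta Z_i-\frac12\theta^2\langle Z_i\rangle)$, the event
\[
   G_R=\{Z_i(t)\le R+at\text{ for all $i$ and all $t\ge0$}\}
\]
has probability at least $1-2e^{-\theta R}$. On $G_R$, up to the first exit from $N$,
\[
   V(X(t))\le V(x)+2\max_i\sup_\X|g_i|+R-at .
\]
Fix $R$. If $V(x)$ is sufficiently negative, then by~(iii) this bound keeps $X(t)$
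within distance $\varepsilon/2$ of $A$. So on $G_R$ the process never leaves $N$, the
bound holds for all $t$, and $\dist(X(t),A)\to0$. This proves~\eqref{eq:q}.

(a) By~\eqref{eq:q} and~(ii), $q\ge\frac12$ on a nonempty open subset of $\Xo$. By
irreducibility and the Markov property, $q>0$ on $\Xo$.

(b) By the Markov property and L\'evy's 0--1 law, almost surely $q(X(t))$ converges to
the indicator of $\{\dist(X(t),A)\to0\}$ as $t\to\infty$ through the rationals. A limit
point of the continuous path $X$ is also a limit along rational times. If such a point
lies in $A$, then~(ii) and~\eqref{eq:q} show that the indicator equals $1$.

(c) Otherwise, some invariant probability measure $\pi$ is concentrated on $\Xo$. Start
the process from $\pi$. By Fatou's lemma and~(a),
$\pi\{y:\dist(y,A)<s\}\ge\int q\dd\pi>0$ for every $s>0$. The left-hand side tends to
$0$ as $s\to0$, a contradiction.\qed

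\section{Heteroclinic behavior}\label{sec:cycle}

Here we prove Theorem~\ref{thm:cycle} and Proposition~\ref{prop:quadri}. We may assume
that the cycle is positively oriented. Fix $x\in\Xo$ and a path for which
$M_k(t)=o(t)$ for all $k$, and for which Lemma~\ref{lem:key} and
Proposition~\ref{prop:attract}(b), with $A=\partial\X$, hold. The rest of the argument
is deterministic.

\subsection{The quadrilateral}

By Lemma~\ref{lem:edge} and Proposition~\ref{prop:attract}(c), all invariant
probability measures lie in $\Delta$. Hence $L\subset\Delta$. Write $u_k=-r_k$.
By~\eqref{eq:three}, for any signed measure $\mu$ on the vertices,
\begin{equation}\label{eq:u}
   u_k(\mu)=|\lambda_-^k|\,\mu(\Or^k)-\lambda_+^{k+1}\mu(\Or^{k+1}).
\end{equation}
Define $\bar\mu_k\in\Delta$ by
\begin{equation}\label{eq:corners}
   \bar\mu_k=\frac1{z_k}\left(
   \frac{1}{\lambda_+^{k+1}}\delta_{k+1}
   +\frac{\rho^{k+1}}{\lambda_+^{k+2}}\delta_{k+2}
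   +\frac{\rho^{k+1}\rho^{k+2}}{\lambda_+^{k+3}}\delta_{k+3}
   +\frac{\rho^{k+1}\rho^{k+2}\rho^{k+3}}{\lambda_+^{k}}\delta_{k}\right),
\end{equation}
where $z_k$ is the normalizing constant. By~\eqref{eq:u}, $u_j(\bar\mu_k)=0$ for
$j\ne k$, and $u_k(\bar\mu_k)=(\Pi-1)/z_k>0$. So the four measures $\bar\mu_k$ are
linearly independent, and every $\mu\in\Delta$ can be written as
\[
   \mu=\sum_{k=0}^3\frac{u_k(\mu)}{u_k(\bar\mu_k)}\,\bar\mu_k .
\]
The identities~\eqref{eq:key} say that these four coefficients are nonnegative and
vanish outside a pair of consecutive indices. Therefore
\begin{equation}\label{eq:inclusion}
   L\subset\Gamma:=\bigcup_{k=0}^3[\bar\mu_k,\bar\mu_{k+1}].
\end{equation}
The set $\Gamma$ is a simple closed curve made of four nondegenerate segments. It does
not depend on $x$, and it lies in the relative interior of $\Delta$ because all weights
in~\eqref{eq:corners} are positive.

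\subsection{Evolution near a single edge}

Let $D=\max_k\sup_\X|H_k|$. For a time interval $I$, write
$\mu_I=|I|^{-1}\int_I\delta_{X(t)}\dd t$.

\begin{lemma}\label{lem:window}
Suppose that $t_n\to\infty$, $\mu_{t_n}\to\mu$ and $u_k(\mu)>0$. Let
$0<s\le u_k(\mu)/(2D)$, so that in particular $s\le\frac12$.
\begin{enumerate}[\rm(a)]
\item $d_k(X(t))\to0$ as $n\to\infty$, uniformly in $t\in[(1-s)t_n,(1+s)t_n]$.
\item If $u_{k-1}(\mu)=0$, then $\mu_{[t_n,(1+s)t_n]}\to\delta_{k+1}$.
\item If $u_{k+1}(\mu)=0$, then $\mu_{[(1-s)t_n,t_n]}\to\delta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $t\mapsto t\,r_k(\mu_t)$ is $D$-Lipschitz. So, by~\eqref{eq:ito},
uniformly in $|t-t_n|\le st_n$,
\[
   \ln d_k(X(t))\le\big(-u_k(\mu)+Ds+o(1)\big)t_n\to-\infty .
\]
This proves~(a).

Let $\nu$ be a subsequential limit of the measures in~(b) or~(c). Along the same
subsequence, $\mu_{(1\pm s)t_n}$ converges to $(\mu\pm s\nu)/(1\pm s)$, with the plus
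sign in~(b) and the minus sign in~(c). This limit belongs to $\Gamma$, so $\nu$ is
concentrated on the vertices. By~(a), $\nu=p\delta_k+(1-p)\delta_{k+1}$ for some
$p\in[0,1]$. All $u_j$ are nonnegative on $\Gamma$, so~\eqref{eq:u} gives
\begin{align*}
   0&\le u_{k-1}(\mu+s\nu)=-s\,p\,\lambda_+^k &&\text{in case (b)},\\
   0&\le u_{k+1}(\mu-s\nu)=-s\,(1-p)\,|\lambda_-^{k+1}| &&\text{in case (c)}.
\end{align*}
Hence $p=0$ in case~(b) and $p=1$ in case~(c).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:quadri}}

Orient $\Gamma$ from $\bar\mu_k$ to $\bar\mu_{k+1}$. Any $\mu\in L$ lies on a half-open
side $[\bar\mu_k,\bar\mu_{k+1})$, so $u_k(\mu)>0=u_{k-1}(\mu)$. By
Lemma~\ref{lem:window}(b),
\[
   \frac{\mu+s\delta_{k+1}}{1+s}\in L\quad\text{for all small }s>0 .
\]
For small $s$, these points of $\Gamma$ still satisfy $u_k>0=u_{k-1}$, so they lie on
the same side. By~\eqref{eq:u}, the ratio $u_{k+1}/u_k$ is strictly increasing in $s$,
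so they move toward $\bar\mu_{k+1}$. Thus $L$ contains a forward arc of $\Gamma$
starting at each of its points. Since $L$ is closed and nonempty, $L=\Gamma$: otherwise
a component of $\Gamma\setminus L$ would be an open arc whose initial point belongs
to~$L$.\qed

\subsection{Proof of Theorem~\ref{thm:cycle}}

Part~2 follows from $L\subset\Delta$.

For part~3, let $\mu$ be the midpoint of $[\bar\mu_{k-1},\bar\mu_k]$, and choose
$T_n^k\to\infty$ with $\mu_{T_n^k}\to\mu$. Both $u_{k-1}(\mu)$ and $u_k(\mu)$ are
positive. By Lemma~\ref{lem:window}(a), there is $s\in(0,\frac12]$ such that
$d_{k-1}(X(t))$ and $d_k(X(t))$ tend to $0$ uniformly on $[(1-s)T_n^k,T_n^k]$. The
number $s$ is deterministic and can be taken independent of $x$ and $k$. Put $c=1-s$
and discard finitely many $n$.

For part~1, the vertices are limit points of $X(t)$, so
$\dist(X(t),\partial\X)\to0$ by Proposition~\ref{prop:attract}(b). It remains to show
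that every point of $\Ed^k$ is a limit point. Choose $t_n\to\infty$ with
$\mu_{t_n}\to\bar\mu_k$. All three parts of Lemma~\ref{lem:window} apply. They show
that, during $[(1-s)t_n,(1+s)t_n]$, the path stays within $o(1)$ of $\Ed^k$ and comes
within $o(1)$ of both endpoints. By continuity, it comes within $o(1)$ of every point
in between.\qed

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:end}

\subsection{Proof of Theorem~\ref{thm:attr}}

Since $\Attr\ne\emptyset$, there is no stochastic cycle, and by
Proposition~\ref{prop:attract}(c) no invariant measure charges $\Xo$. By
Lemmas~\ref{lem:key} and~\ref{lem:walk}, almost surely each $\mu\in L$ charges some
$A\in\Attr$. Then $X(t)$ has a limit point in $A$, and $\dist(X(t),A)\to0$ by
Proposition~\ref{prop:attract}(b). So almost surely $\dist(X(t),A)\to0$ for some
$A\in\Attr$. For each $A\in\Attr$ this happens with positive probability, by
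Proposition~\ref{prop:attract}(a).

It remains to check that, almost surely, $\dist(X(t),A)\to0$ implies $\mu_t\to\pi_A$
and $X(t)\to\overline A$. The events $\{X(t)\to\overline A\}$ are disjoint, so this
will finish the proof. For a vertex there is nothing to check. If $A=\Ed^k$, then every
$\mu\in L$ is concentrated on $\overline{\Ed^k}$, so~\eqref{eq:key}
and~\eqref{eq:three} give
\[
   0\ge r_{k-1}(\mu)=\mu(\Or^k)H_{k-1}(\Or^k),\qquad
   0\ge r_{k+1}(\mu)=\mu(\Or^{k+1})H_{k+1}(\Or^{k+1}).
\]
By Lemma~\ref{lem:edge}, both eigenvalues are positive. Hence $\mu$ charges neither
endpoint, and $\mu=\pi_A$. Thus $\mu_t\to\pi_A$. Since $\pi_A$ has support
$\overline A$, we also get $X(t)\to\overline A$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Cases~I and~II exclude each other by Lemma~\ref{lem:edge}, and each excludes case~III
by Proposition~\ref{prop:attract}(c). Suppose that $\Attr=\emptyset$ and that there is
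no stable cycle. By Assumption~\ref{a:cycle}, there is no cycle with $\Pi\ge1$. By
Lemmas~\ref{lem:key} and~\ref{lem:walk}, for every $x\in\Xo$, almost surely every
$\mu\in L$ is an invariant probability measure concentrated on $\Xo$. In particular,
such a measure $\pi_\circ$ exists. By Lemma~\ref{lem:interior}, it is unique, hence
ergodic, and it is absolutely continuous with support $\X$. So almost surely
$L=\{\pi_\circ\}$, which gives $\mu_t\to\pi_\circ$ and $X(t)\to\X$.\qed

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the original proof}

The results of Section~\ref{sec:results} are due to Bakhtin, Raqu\'epas and Young, and
we know of no earlier proof of the complete statement other than theirs.
Lemma~\ref{lem:walk} replaces the hitting-time theorem and the gluing construction
of~\cite[Sections~6 and~7]{BRY}. Lemma~\ref{lem:corrector} replaces the analysis of the
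Poisson equation in~\cite[Appendix~B]{BRY}. The inclusion~\eqref{eq:inclusion} and
Lemma~\ref{lem:window} replace the passage estimates of~\cite[Section~5]{BRY}. The
original proof also yields bounds on expected return times and on the probabilities of
atypical passages. These are not part of the classification, and our argument does not
give them.

\begin{remark}
In the formula for the corners of $\Gamma$ in the August 2025 version
of~\cite[Section~5.5]{BRY}, the weight of $\delta_j$ has an extra factor $\rho^j$
compared with~\eqref{eq:corners}. This appears to be an index slip: the passage times
computed there lead to~\eqref{eq:corners}. The statement of
Proposition~\ref{prop:quadri} is not affected.
\end{remark}

\subsection{Relation to earlier work}

The numbers $r_k(\mu)$ are the invasion rates of stochastic persistence theory. The
invariance of limit points, the inequality $r_k(\mu)\le0$ for $\mu\in L$, and
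Lemma~\ref{lem:rates} are standard there; see Schreiber, Bena\"im and
Atchad\'e~\cite{SBA}, Hening and Nguyen~\cite{HN}, and Bena\"im~\cite{Be}. Our proof of
case~III is the persistence argument of~\cite{SBA,Be}, with Lemma~\ref{lem:walk} in
place of a choice of weights for an average Lyapunov function.

The functions in Lemma~\ref{lem:V} are average Lyapunov functions in the sense of
Hofbauer~\cite{Ho}. The negative weights used for an edge follow~\cite{HN}, as does the
idea that a limit measure charging an attractor forces convergence to it. General
extinction theorems in the spirit of~\eqref{eq:q} are proved by F\"oldes and
Stacy~\cite{FS} using a sequence of stopping times, and it is noted
in~\cite[Section~8]{BRY} that their methods apply to the square. Adding a corrector to
a logarithmic distance is the approach of Freidlin and Koralov~\cite{FK} and
of~\cite{BRY}, where the corrector solves a Poisson equation. Only an inequality is
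needed here, and Lemma~\ref{lem:corrector} obtains it from a well-known duality between
invariant measures and auxiliary functions; see~\cite{TGD} for ordinary differential
equations.

Hening, Nguyen and Schreiber~\cite{HNS} prove a closely related classification for
three-species systems with nondegenerate noise. In the cycling case, their theorem
places the limit points of the empirical measures in the convex hull of three ergodic
measures, and does not identify the limit set.

Polygons of time averages near deterministic heteroclinic cycles were found by
Gaunersdorfer~\cite{Ga}. For replicator equations, Gaunersdorfer and
Hofbauer~\cite{GH} and Hofbauer, Sorin and Viossat~\cite{HSV} explain them by relating
time averages to best-reply dynamics. Hofbauer and Imhof~\cite{HI} derive inequalities
and an equality of the type~\eqref{eq:key} for time averages of the stochastic
replicator equation. Section~\ref{sec:cycle} carries this point of view over to
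empirical measures. What we add is the observation that~\eqref{eq:key}, through
Lemmas~\ref{lem:walk} and~\ref{lem:window}, is enough to recover the whole
classification, including the pathwise description of the cycle.

\appendix

\section{Invariant measures on a single face}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Take $k=0$ and identify $\Ed^0$ with $(0,1)$. On this edge,
$\cL=\frac12\alpha\,\partial_1^2+\beta\,\partial_1$, where
$\alpha=\sum_m\sigma_{m1}^2$ and
$\beta=b_1+\frac12\sum_m\sigma_{m1}\partial_1\sigma_{m1}$.

We first check that $\alpha>0$ on $(0,1)$. Suppose that $\alpha(p)=0$ and, say,
$\beta(p)\ge0$. Then $\alpha(x_1)\le C(x_1-p)^2$ and $\beta(x_1)\ge-C|x_1-p|$, so
$f=((p-x_1)^+)^3$ satisfies $\cL f\le6Cf$. By Gronwall's lemma, the process started at
$p$ is almost surely outside $(0,p)$ at each time. This contradicts
Assumption~\ref{a:irr}.

In the coordinate $y=\ln x_1\in(-\infty,0)$, we have
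$\cL=\frac12\gamma\,\partial_y^2+H_3\,\partial_y$, where $\gamma=\alpha/x_1^2$ is
smooth, positive and bounded. Let $\pi$ be an invariant probability measure on the
edge. Every $\varphi\in C_c^\infty(-\infty,0)$ is the $y$-derivative of a function that
is constant near both endpoints, so~\eqref{eq:inv} gives
$\int(\frac12\gamma\varphi'+H_3\varphi)\dd\pi=0$. That is, $(\gamma\pi)'=2H_3\pi$ in
the sense of distributions, and therefore
\[
   \pi(\mathrm{d}y)=\frac{\mathrm{const}}{\gamma(y)}
   \exp\Big(\int_{-1}^y\frac{2H_3}{\gamma}\Big)\dd y .
\]
This proves uniqueness and full support. If $H_3(\Or^0)<0$, this density is bounded
away from $0$ as $y\to-\infty$, which is impossible. So $H_3(\Or^0)>0$ by
Assumption~\ref{a:vert}. The other endpoint is symmetric.
\end{proof}

For Lemma~\ref{lem:interior} we use two classical theorems.
\begin{itemize}
\item H\"ormander's theorem~\cite{Hor}: if smooth vector fields $Y_0,Y_1,Y_2$ and their
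iterated brackets span the plane at every point of an open set $O$, and $f$ is smooth,
then every distribution $w$ with $(Y_1^2+Y_2^2+Y_0+f)w=0$ is smooth on $O$.
\item The flow theorem~\cite[Chapter~4]{Ku}: for smooth compactly supported vector
fields, the solutions can be chosen so that, almost surely, $x\mapsto X^x(t)$ is a
diffeomorphism of $\R^2$ for every $t$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:interior}]
Let $\pi$ be a nonzero finite invariant measure on $\Xo$, and let $U\subset\Xo$ be open
and nonempty. For each $x\in\Xo$, the function $t\mapsto\pp\{X^x(t)\in U\}$ is lower
semicontinuous and not identically zero. Hence
\[
   \pi(U)=\int\!\int_0^\infty e^{-t}\,\pp\{X^x(t)\in U\}\dd t\;\pi(\mathrm{d}x)>0,
\]
and $\pi$ has support $\X$. By~\eqref{eq:inv}, $\cL^*\pi=0$, where
\[
   \cL^*=\tfrac12(\sigma_1^2+\sigma_2^2)-b
   +\sum_m(\operatorname{div}\sigma_m)\,\sigma_m+f
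\]
for a smooth function $f$. By Assumption~\ref{a:hor}, H\"ormander's theorem applies to
$\cL^*$ on an open neighborhood $O\subset\Xo$ of $x_*$. So $\pi$ has a continuous
density on $O$, and this density is positive on a dense open subset of $O$. Two such
subsets intersect, so no two nonzero invariant measures on $\Xo$ are mutually singular.

If $\pi\ne\pi'$ are invariant probability measures on $\Xo$, then the measures
$(\pi-\pi')^\pm$ are nonzero and mutually singular. They are also invariant, because
$(\pi-\pi')^\pm P^t\ge(\pi-\pi')^\pm$ and the masses agree. This contradiction proves
uniqueness.

Finally, let $\pi_{\mathrm{ac}}$ be the absolutely continuous part of $\pi$. It is
nonzero because $\pi(O)>0$. By the flow theorem and Fubini's theorem,
$\pi_{\mathrm{ac}}P^t$ is absolutely continuous. It is dominated by $\pi$, hence by
$\pi_{\mathrm{ac}}$, and it has the same mass as $\pi_{\mathrm{ac}}$. So
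$\pi_{\mathrm{ac}}$ is invariant, and uniqueness gives $\pi=\pi_{\mathrm{ac}}$.
\end{proof}

\end{document}
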